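\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\fr}{{\mathrm{fr}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title[Stability for the NLDE on star graphs]{On the stability of the standing waves of the Nonlinear Dirac equation on star graphs and on the line}
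\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper studies the nonlinear stability of the standing waves of the Dirac equation with Kerr-type nonlinearity $|\psi|^{p-2}\psi$ on infinite $N$-star graphs with Kirchhoff-type conditions, for frequencies close to $mc^2$. On the line and on the half-line ($N\le2$) we prove orbital stability, asymptotic stability and scattering for all but finitely many $p\in(5,4+\sqrt3]$. Every small perturbation in a weighted Sobolev space is allowed, and no spectral assumption is made. For $N\ge3$ we prove that all these standing waves are unstable, for every $p>2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Borrelli, Carlone and Tentarelli \cite{BCT} showed that the NonLinear Dirac Equation (NLDE) on an infinite $N$-star graph has branches of standing waves that emanate from zero at $\om=mc^2$. They left the stability of these waves as an open problem. Here we solve it for $N\ge3$ and all powers. For $N\le2$, which includes the classical problem of the stability of Dirac solitons on the real line, we prove asymptotic stability in a range of subcritical powers.

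We first fix the setting and review what is known.

\subsection{Basics on star graphs}

The graph $\G_N$ consists of $N$ copies of $\R^+$ glued at the origin. A spinor on $\G_N$ is a family $\psi_e=(\phi_e,\chi_e)^T:\R^+\to\C^2$, $e=1,\dots,N$, and function spaces are defined edge by edge. We write $\jp{x}=\sqrt{1+x^2}$ and
\[
\|\psi\|_{H^k_\sigma}^2:=\sum_{j\le k}\|\jp{x}^\sigma\psi^{(j)}\|_{L^2}^2,\qquad L^2_\sigma:=H^0_\sigma .
\]
By scaling we may take $m=c=1$. The Dirac--Kirchhoff operator acts as $\D=-i\sigma_1\partial_x+\sigma_3$ on the $H^1$ spinors such that
\begin{equation}\label{kirch}
\phi_1(0)=\dots=\phi_N(0),\qquad \chi_1(0)+\dots+\chi_N(0)=0,
\end{equation}
and the NLDE is
\begin{equation}\label{nlde}
i\partial_t\Psi=\D\Psi-F(\Psi),\qquad F(\psi):=|\psi|^{p-2}\psi,\qquad p>2 .
\end{equation}
It is locally well posed in $\dom(\D)$, and a solution continues as long as its $H^1$ norm is bounded \cite[Theorem 1.1]{BCT}. A \emph{bound state} of frequency $\om$ is a spinor $\psi\in\dom(\D)\setminus\{0\}$ such that the \emph{standing wave} $e^{-i\om t}\psi$ solves \eqref{nlde}.

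Call a spinor on $\R$ \emph{even} if $\psi(-x)=\sigma_3\psi(x)$ and \emph{odd} if $\psi(-x)=-\sigma_3\psi(x)$. Placing $\psi_1(x)$ on $x>0$ and $\sigma_3\psi_2(-x)$ on $x<0$ identifies the problem on $\G_2$ with the problem on $\R$. The problem on $\G_1$ is its restriction to even spinors.

Put $n:=(p-2)/2$. For $|\om|<1$ the line carries the even bound state
\begin{equation}\label{soliton}
\begin{gathered}
\psi_\om=V_\om^{\frac1{p-2}}(\cos\vartheta,\,i\sin\vartheta)^T,\qquad V_\om=(n+1)(\cos2\vartheta-\om),\\
\vartheta(x)=\arctan\Big(\sqrt{\tfrac{1-\om}{1+\om}}\,\tanh\big(n\sqrt{1-\om^2}\,x\big)\Big).
\end{gathered}
\end{equation}
Copying its right half on each edge gives a bound state on $\G_N$, again denoted by $\psi_\om$. On the line, \eqref{nlde} is invariant under
\[
T_\theta\psi:=e^{-i\theta_1}\psi(\cdot-\theta_2),\qquad\theta\in\R^2 .
\]
There $\psi_\om=\psi_{(\om,0)}$ belongs to a family $\psi_a$, $a=(\om,v)$, such that $T_{ta}\psi_a$ is a solution with velocity $v$; see \eqref{travel}.

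\subsection{Background and known results}

The NLDE on graphs was first studied with a nonlinearity supported on the compact core \cite{BCT19}. The works that followed \cite{BCT} concern existence of bound states, their nonrelativistic limit and the local Cauchy problem; see, e.g., \cite{CG,GRWY,XY}. For the NonLinear Schr\"odinger Equation (NLSE) on $\G_N$, $N\ge3$, Kairzhan and Pelinovsky \cite{KP} proved that the analogue of $\psi_\om$ is nonlinearly unstable for subcritical powers. The drift of the shifted states is studied in \cite{KPG}.

The Dirac energy is unbounded from below on infinitely many directions. Hence the conservation laws give no a priori bound on a perturbation, and even orbital stability on the line is difficult. It is known for the massive Thirring model, by complete integrability \cite{PSh,CPSh}. Outside the integrable case, Pelinovsky and Stefanov \cite{PSt} proved asymptotic stability of small bound states created by an external potential. For translation invariant equations the closest results are those of Boussa\"id and Cuccagna \cite{BoCu} in dimension three and of Comech, Phan and Stefanov \cite{CPS} in dimension one. Both restrict the perturbations to a symmetry class, and both rest on spectral hypotheses, which are checked numerically in \cite{CPS}. For Soler-type nonlinearities and $\om$ near $mc^2$, spectral stability and linear instability are established in \cite{BC,CGG}. Far from this regime, numerical computations show oscillatory instabilities of gap solitons \cite{BPZ}.

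In our range of powers the linearized operator has a nonzero eigenvalue, called an \emph{internal mode}. It can only be damped by radiation, through the nonlinear Fermi golden rule \cite{Si,BP,SW,BS}. Following Martel \cite{Ma}, Cuccagna and Maeda \cite{CM} verified this rule for the pure power NLSE near the cubic case. They deduced local asymptotic stability for even solutions, using orbital stability as an input. For recent results on internal modes in one-dimensional Klein--Gordon equations see \cite{CDKP,CLY}.

\subsection{Main results}

\begin{thm}[Asymptotic stability]\label{thm:stab}
There exists a finite set $\mathcal P$ with the following property. Let $N\in\{1,2\}$ and $p\in(5,4+\sqrt3]\setminus\mathcal P$. Then there is $\om_p<1$ such that, for every $\om\in(\om_p,1)$ and $\ka>0$, there are $\delta_0,C>0$ for which the following holds. If
\[
\Psi_0\in\dom(\D^2),\qquad \|\Psi_0-\psi_\om\|_{H^2_1}\le\delta,\qquad0<\delta\le\delta_0,
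\]
then the solution of \eqref{nlde} with $\Psi(0)=\Psi_0$ exists for all $t\ge0$, and there are $\theta\in C^1(\R^+,\R^2)$, $a_+=(\om_+,v_+)$ and $\Psi_+\in\dom(\D^2)$ such that:
\begin{itemize}
\item[(i)] the wave is orbitally stable, namely
\[
\sup_{t\ge0}\|\Psi(t)-T_{\theta(t)}\psi_\om\|_{H^2}+|a_+-(\om,0)|\le C\delta;
\]
\item[(ii)] the solution converges uniformly to a solitary wave, namely
\[
\|\Psi(t)-T_{\theta(t)}\psi_{a_+}\|_{L^\infty}^2+|\dot\theta(t)-a_+|\le C(\delta^{-2}+t)^{-1+4\ka};
\]
\item[(iii)] the remainder scatters, namely
\[
\lim_{t\to+\infty}\|\Psi(t)-T_{\theta(t)}\psi_{a_+}-e^{-it\D}\Psi_+\|_{H^1}=0 .
\]
\end{itemize}
When $N=1$, one has $\theta_2\equiv0$ and $v_+=0$.
\end{thm}

In contrast to \cite{BoCu,CPS}, the theorem has no spectral hypothesis, uses no numerical input and, on the line, requires no symmetry of the perturbation.

A true branching point changes the answer. A bound state $\psi$ is \emph{orbitally unstable} if there is $d>0$ such that solutions starting arbitrarily close to $\psi$ in $\dom(\D)$ reach $H^1$ distance $d$ from the orbit of $\psi$. The orbit is $\{e^{i\theta_1}\psi\}$ if $N\ne2$ and $\{T_\theta\psi\}$ if $N=2$.

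\begin{thm}[Instability]\label{thm:inst}
Let either $N\ge3$ and $p>2$, or $N\in\{1,2\}$ and $p>6$. Then there is $\om_p<1$ such that every bound state on $\G_N$ with frequency in $(\om_p,1)$ is orbitally unstable.
\end{thm}

\begin{remark}
For $N\ge3$ and $p<6$ the wave $\psi_\om$ is spectrally stable, and its instability is a nonlinear effect. The unstable data that we construct tend to $\psi_\om$ in every $H^k_\sigma$. Thus, for the powers of Theorem \ref{thm:stab}, $\psi_\om$ is stable under localized perturbations exactly when $N\le2$.
\end{remark}

\begin{remark}
The restriction $p>5$ is needed to control the radiation far from the soliton. The bound $p\le4+\sqrt3$ ensures that twice the internal frequency lies in the continuous spectrum. The set $\mathcal P$ is the zero set of an analytic function, and we do not know whether it is empty. For $N\le2$ the remaining powers in $(2,6]$, including the cubic one, are not covered.
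\end{remark}

Let us describe the proof of Theorem \ref{thm:stab}. In the nonrelativistic limit the linearized operator reduces, at low frequencies, to that of the NLSE. At the embedded thresholds it reduces to a Schr\"odinger operator with a \emph{repulsive} potential, because a Kerr soliton repels antiparticles. This gives the spectrum and the local decay of the linear flow. We then control the internal mode and the radiation together, in $L^2$ norms in time with weight $(\delta^{-2}+t)^{1/2-\ka}$. The conservation laws are not coercive, but they still express the soliton parameters and the internal mode through fluxes of the radiation. This replaces most of the usual normal form computations. Orbital stability comes out only at the end, together with decay.

\subsection{Organization of the paper}
\begin{itemize}
\item[(i)] Section \ref{sec:lin} studies the linearized operator;
\item[(ii)] Section \ref{sec:stab} contains the proof of Theorem \ref{thm:stab};
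\item[(iii)] Section \ref{sec:inst} contains the proof of Theorem \ref{thm:inst};
\item[(iv)] the Appendix proves the facts on the NLSE stated in Proposition \ref{prop:nls}.
\end{itemize}

\section{The linearized operator}\label{sec:lin}

From now on we divide the second component of all spinors by $i$. This preserves \eqref{kirch} and $F$, and makes both $\psi_\om$ and $\D$ real:
\[
\D=-i\alpha\partial_x+\beta,\qquad\alpha=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad\beta=\sigma_3,\qquad\Pi_\pm:=\tfrac12(1\pm\beta).
\]
In this section and the next one we work on $\R$. We regard $L^2$ as a real space with product $\jp{f,g}=\re\int f\cdot\bar g$, and derivatives of $F$ are real derivatives. Let $J$ be multiplication by $-i$ and $B=(B_1,B_2):=(1,-i\partial_x)$, so that $T_\theta=e^{\theta\cdot JB}$.

\subsection{Solitary waves and linearization}

Bound states solve
\begin{equation}\label{ode}
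\phi'=-(1+\om+|\psi|^{p-2})\chi,\qquad\chi'=(\om-1+|\psi|^{p-2})\phi .
\end{equation}
For real $\psi=|\psi|(\cos\vartheta,\sin\vartheta)^T$, the quantity $\frac12(\om-\cos2\vartheta)|\psi|^2+\frac1p|\psi|^p$ is constant. On its zero level $\vartheta'=n(\cos2\vartheta-\om)$, which gives \eqref{soliton}.

For $|v|<1$ let $\gamma=(1-v^2)^{-1/2}$ and $S_v=(1-v\alpha)^{-1/2}$. Then
\begin{equation}\label{boost}
S_v(\alpha-v)S_v=\alpha,\qquad S_v\beta S_v=\gamma\beta,\qquad S_v^2=\gamma^2(1+v\alpha),
\end{equation}
and $|S_vy|=\gamma|y|$ for $y\in\R^2$. It follows (compare \cite{AW} for $p=4$) that, for $\gamma|\om|<1$,
\begin{equation}\label{travel}
\psi_a(x):=\gamma^{-\frac{p-1}{p-2}}\exp\Big(i\gamma^2v\om x+iv\int_0^{\gamma x}V_{\gamma\om}\Big)S_v\psi_{\gamma\om}(\gamma x)
\end{equation}
solves $\D\psi_a-F(\psi_a)=a\cdot B\psi_a$. Both $\psi_a$ and $W_a:=F'(\psi_a)$ are smooth functions of $a$ with values in the Schwartz class. Define
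\[
L_\fr=\D-a\cdot B,\qquad L=L_\fr-W_a,\qquad A_\fr=JL_\fr,\qquad A=JL,
\]
with a subscript $a$ when needed. Differentiation gives
\begin{equation}\label{ker}
AJB_j\psi_a=0,\qquad A\,\partial_{a_j}\psi_a=JB_j\psi_a,\qquad j=1,2,
\end{equation}
and these four vectors are independent.

We complexify through $u\mapsto(u,\bar u)$. The complexified space consists of pairs $u=(u_+,u_-)$, with conjugation $u^*=(\bar u_-,\bar u_+)$ and Hermitian product $(u,w)=\frac12\int u\cdot\bar w$. Here $L$ is self-adjoint and $J=-i\Sigma$, where $\Sigma=\diag(1,-1)$. Put
\[
H:=iA=\Sigma L,\qquad R(\zeta):=(H-\zeta)^{-1}=(L-\zeta\Sigma)^{-1}\Sigma .
\]
The adjoint of $H$ is $\Sigma H\Sigma$. So the spectrum is symmetric about the real axis, and the Riesz projection of a symmetric group of eigenvalues is self-adjoint for the form $(\Sigma\cdot,\cdot)$. In particular this form is nondegenerate on its range.

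\subsection{Regular points}\label{sec:reg}

Let $0<\gamma\om<1$ and $\im\zeta\ge0$, real values being limits from above. Then
\[
G(\zeta):=(L_\fr-\zeta\Sigma)^{-1}=\diag\big(r_v(\om+\zeta),r_{-v}(\om-\zeta)\big),\qquad r_v(E):=(\D+iv\partial_x-E)^{-1}.
\]
By \eqref{boost}, with $k=\sqrt{1-\gamma^2E^2}$ and $\re k\ge\gamma|\im E|$,
\begin{equation}\label{free}
\begin{gathered}
r_v(E)=\frac1{2k}S_v(\gamma E+\beta)S_v(I_++I_-)+\frac i2S_v\alpha S_v(I_+-I_-),\\
I_\pm f(x):=\int_{\pm(x-y)>0}e^{i\gamma^2vE(x-y)-\gamma k|x-y|}f(y)\,dy .
\end{gathered}
\end{equation}
The kernel of $r_v(E)$ is therefore $O(1+|k|^{-1})$.

There are four \emph{thresholds} $\zeta=\pm\gamma^{-1}\pm\om$. At each of them $k$ vanishes in exactly one block, where $\gamma E=\gamma E_0=\pm1$. Nearby $\gamma E+\beta=\pm2\Pi_\pm+O(k^2)$. Moreover
\[
(\partial_x-i\gamma^2vE)(I_++I_-)=-\gamma k(I_+-I_-).
\]
Integrating this identity from $0$ to $x$, and using $E-E_0=O(k^2)$, we obtain
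\begin{equation}\label{split}
Gf=G_1f+k^{-1}(\ell f)\,\mathbf e .
\end{equation}
Here $\mathbf e$ is $e^{i\gamma^2vE_0x}$ times a constant vector, and $\ell f$ is a fixed linear form of $(I_++I_-)f(0)$. The function $G_1f$ is a combination, with coefficients analytic in $k$, of the functions $I_\pm f(x)$ of the two blocks and of $\int_0^xe^{i\gamma^2vE_0(x-y)}I_\pm f(y)\,dy$. In the second block $v$ is replaced by $-v$.

Define, away from the thresholds and near a threshold respectively,
\[
\M u:=u-GWu\quad\text{on }L^2_{-4},\qquad
\M(u,c):=(u-G_1Wu-c\,\mathbf e,\ kc-\ell Wu)\quad\text{on }L^2_{-4}\oplus\C .
\]
These operators are Hilbert--Schmidt perturbations of the identity and depend continuously on $(\zeta,a)$, respectively $(k,a)$. We call $\zeta$ \emph{regular} if $\M$ is injective, hence invertible. For $k\ne0$ the two definitions agree. Off the essential spectrum, the non-regular points are the eigenvalues. Near a regular point, $u=R(\zeta)\Sigma f$ is given by
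\begin{equation}\label{rep}
u=\M^{-1}Gf,\qquad\text{respectively}\qquad(u,c)=\M^{-1}(G_1f,\ell f).
\end{equation}
This extends $R(\zeta):L^2_4\to L^2_{-4}$ continuously up to the real axis.

\subsection{The nonrelativistic limit}

Let $U>0$ be given by $U^{p-2}=(n+1)\sech^2(nx)$. The linearization of the NLSE at $U$ is
\[
H^0=\Sigma L^0,\qquad L^0=-\partial_x^2+1-W^0,\qquad W^0=U^{p-2}\begin{pmatrix}n+1&n\\n&n+1\end{pmatrix}.
\]
We identify its scalar components with the range of $\Pi_+$. Its regular points $\nu$ are defined as above. The free resolvent $G^0(\nu)$ has kernels $e^{-K|x-y|}/2K$ with $K=\sqrt{1\mp\nu}$, and the singular part at $\nu=\pm1$ is $e^{-K|y|}/2K$.

We use two classical facts.
\begin{itemize}
\item[(W)] Let $2<p\le6$. The generalized kernel of $H^0$ has an odd part of dimension $2$, and an even part of dimension $2$ if $p<6$ and $4$ if $p=6$. On the kernel of the corresponding Riesz projection, $(L^0u,u)\ge c\|u\|_{H^1}^2$ with $c>0$ \cite{W}.
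\item[(G)] For $p>6$, $H^0$ has a nonreal eigenvalue with an even eigenfunction \cite{Gr}.
\end{itemize}

Suppose that $H\xi=\lambda\xi$, $(L\xi,\xi)=1$, and that $2\lambda$ is regular. Extend $F''$ bilinearly and define the \emph{Fermi coefficient}
\begin{equation}\label{fermi}
\Gamma:=4\lambda\im\big(R(2\lambda)\Sigma q,q\big),\qquad q:=\tfrac12F''(\psi_a)(\xi,\xi).
\end{equation}
Define $q^0$ and $\Gamma^0$ in the same way from $H^0$ and $U$. The next result is proved in the Appendix, and it defines the set $\mathcal P$.

\begin{prop}[Spectrum of the NLSE]\label{prop:nls}
Let $4<p<6$. The non-regular points of $H^0$ are $0$ and two algebraically simple eigenvalues $\pm\lambda^0$, where
\[
\sqrt{1-(p-4)^2/4}<\lambda^0<1 .
\]
The eigenfunction $\xi^0$ can be normalized by $(L^0\xi^0,\xi^0)=1$. Moreover, $\Gamma^0>0$ for all $p\in(4,4+\sqrt3]$ outside a finite set $\mathcal P$.
\end{prop}

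Write $\om=1-\ep^2/2$. \emph{Rescaling} will mean the unitary change of variable in which $\ep x$ becomes $x$.

\begin{lemma}\label{lem:limit}
Let $p>2$ and $v=0$.
\begin{itemize}
\item[(i)] There is $C$ such that, for small $\ep$, every $\zeta$ with $|\zeta|\ge C\ep^2$ is regular. The operators $\M^{-1}$ are uniformly bounded for $|\zeta|\ge3$, also when $a$ varies near $(\om,0)$.
\item[(ii)] Let $\nu_\ep\to\nu$ as $\ep\to0$, with $\nu$ regular for $H^0$. Then $\zeta=\ep^2\nu_\ep/2$ is eventually regular. If $\nu\ne\pm1$, then after rescaling $\frac{\ep^2}2R(\zeta)\to(H^0-\nu)^{-1}\Pi_+$ in norm from $L^2_4$ to $L^2_{-4}$. If $\nu\notin\sigma(H^0)$, the convergence holds in norm on $L^2$.
\end{itemize}
In particular, the rescaled Riesz projections converge in norm to those of $H^0$.
\end{lemma}

\begin{proof}
By \eqref{soliton}, the rescaled potential $2\ep^{-2}W$ converges, with a uniform exponential bound, to $W^0\Pi_++U^{p-2}\Pi_-$. In particular $\|W\|_{L^1}\lesssim\ep$ in the original variable. If $|k|\ge M\ep$ in both blocks and $M$ is large, then $GW$ has norm at most $1/2$ on $L^\infty$. As $GW$ also maps $L^2_{-4}$ boundedly into $L^\infty$, this bounds $\M^{-1}$. For $|\zeta|\ge3$ the same argument applies to nearby $a$. It remains to consider $\zeta$ within $O(\ep^2)$ of $0$ or $\pm2$.

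If $E$ is near $\pm1$ and $K=k/\ep$ is bounded, \eqref{free} shows that the rescaled kernel of $\frac{\ep^2}2r_0(E)$ is
\begin{equation}\label{limker}
\pm\Pi_\pm\frac{e^{-K|x-y|}}{2K}+O\big(\ep\,e^{-\re K|x-y|}\big),
\end{equation}
uniformly down to $K=0$. Hence the rescaled operators $\M$ converge in norm whenever the numbers $K$ converge. At a threshold we use here the singular part $\pm\Pi_\pm e^{-K|y|}/2K$.

For $\zeta=\ep^2\nu_\ep/2$, both blocks have $E$ near $1$ and $K^2\to1\mp\nu$. The limit of $\M$ is then the operator associated with $H^0$, and \eqref{rep} and \eqref{limker} give (ii).

For $\zeta$ near $2$, the first block has $E$ near $3$, and its rescaled kernel is $O(\ep)$. The second block has $E$ near $-1$. So the kernel of any limit of $\M$ is described by the scalar equation
\[
-u''+U^{p-2}u+K^2u=0,\qquad\re K\ge0,
\]
where $u$ is bounded and $u'\pm Ku\to0$ at $\pm\infty$. If $\re K>0$, then $u\in L^2$, and $u=0$ because the potential is positive. If $K\in i\R\setminus\{0\}$, the constancy of $\im(\bar uu')$ forces $u\to0$ at infinity, so $u=0$. If $K=0$, then $|u|^2$ is bounded and $(|u|^2)''\ge2U^{p-2}|u|^2$, so again $u=0$. Thus every limit is invertible. The case of $\zeta$ near $-2$ is symmetric, and (i) follows.
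\end{proof}

\begin{prop}[Spectrum of the NLDE]\label{prop:spec}
Let $p\in(4,4+\sqrt3]\setminus\mathcal P$ and let $\om<1$ be close to $1$. Then $a_0=(\om,0)$ has a compact neighborhood $\mathcal U$ such that, for $a\in\mathcal U$, the non-regular points of $H_a$ are $0$ and two simple real eigenvalues $\pm\lambda_a$. The generalized kernel is spanned by the vectors in \eqref{ker}. The eigenfunction of $\lambda_a>0$ can be normalized by $(L_a\xi_a,\xi_a)=1$, and $\inf_{\mathcal U}\Gamma>0$.
\end{prop}

\begin{proof}
Let first $a=a_0$. By Lemma \ref{lem:limit} and compactness, the non-regular points lie within $o(\ep^2)$ of $0$ and $\pm\ep^2\lambda^0/2$. So they are isolated eigenvalues, of total multiplicities $4,1,1$. The first group is exhausted by \eqref{ker}, and the other two eigenvalues are real by symmetry.

A suitable multiple of the rescaled eigenfunction tends to $\xi^0$ in $L^2$. By $\xi=GW\xi$ and \eqref{limker}, it also converges in $L^\infty$. Hence $(L\xi,\xi)=\lambda(\Sigma\xi,\xi)>0$, and a nonzero multiple of the rescaled $q$ tends to $q^0$ in $L^2_4$. Since $2\lambda^0>1$, Lemma \ref{lem:limit}(ii) shows that a positive multiple of $\Gamma$ tends to $\Gamma^0>0$.

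These properties persist for $a$ near $a_0$. For large $\zeta$ use Lemma \ref{lem:limit}(i). On compact sets use the continuity of $\M$ and of the Riesz projections, together with \eqref{ker}.
\end{proof}

The eigenfunction $\xi_a$ can be chosen smooth in $a$. By $\xi=GW\xi$, it is then smooth with values in the Schwartz class. We denote by $P=P_a$ the identity minus the Riesz projections of $0$ and $\pm\lambda_a$. Thus $1-P$ has finite rank and a Schwartz kernel.

\subsection{Local decay}

\begin{prop}\label{prop:decay}
Uniformly in $a\in\mathcal U$ and $t\ge0$,
\begin{equation}\label{decay}
\|e^{tA}Pf\|_{H^2_{-4}}\lesssim\jp t^{-3/2}\|f\|_{H^2_4}.
\end{equation}
Moreover, let $0<\mu<1/200$, and let $\Theta:\R^+\to\R^2$ be measurable with $|\Theta(t)|\le\jp t^\mu$. Then, uniformly in $a$ and $\Theta$,
\begin{equation}\label{smooth}
\big\|\jp t^re^{tA}PT_{\Theta(t)}f\big\|_{L^2(\R^+,H^2_{-4})}\lesssim\|f\|_{H^2_{r+100\mu}},\qquad r\in\{0,\tfrac12\}.
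\end{equation}
\end{prop}

\begin{proof}
We have $\|u\|_{H^2_\sigma}\sim\|u\|_{L^2_\sigma}+\|A^2u\|_{L^2_\sigma}$. So in the first two steps it is enough to work with $L^2_\sigma$ norms.

\emph{Step (i): proof of \eqref{decay}.} The operator $R(\zeta)P:L^2_4\to L^2_{-4}$ is analytic in the upper half-plane and near $0,\pm\lambda$. By \eqref{rep} it is bounded and continuous up to $\R$. On $\R$, away from the thresholds, it has two bounded derivatives, since each derivative of \eqref{free} costs a factor $\jp{x-y}$. On each side of a threshold $\zeta_0$ it is $C^2$ in $|k|\sim|\zeta-\zeta_0|^{1/2}$. Indeed, two $k$-derivatives of the kernel of $G_1$ are $O(\jp x^3\jp y^2)$.

Let $\rho$ be smooth, with $\rho=0$ for $t\le0$ and $\rho=1$ for $t\ge1$. Put $u=\rho e^{tA}Pf$ and $g=\rho'e^{tA}Pf$. By the Paley--Wiener theorem,
\[
\hat u(\zeta):=\int e^{i\zeta t}u\,dt=-iR(\zeta)P\hat g(\zeta)\qquad\text{on }\R .
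\]
The function $\hat g$ and its derivatives are bounded by $\|f\|_{L^2_4}$ in $L^2\cap L^\infty(\R,L^2_4)$. Split $\hat u$ by a partition of unity. The part away from the thresholds belongs to $H^2(\R,L^2_{-4})$. Each other part is continuous and compactly supported, and its $j$-th derivative is $O(|\zeta-\zeta_0|^{1/2-j})$ for $j=1,2$. Its inverse transform is $O(\jp t^{-3/2})$, as in \cite{JK}: integrate by parts once, and once more on $|\zeta-\zeta_0|>1/t$. Therefore
\[
\|u\|_{L^2([t-1,t],L^2_{-4})}\lesssim\jp t^{-3/2}\|f\|_{L^2_4}.
\]
Since $e^{\tau A}$ is bounded on $L^2_{-4}$ for $0\le\tau\le2$, this proves \eqref{decay}.

\emph{Step (ii): for $0\le r<1/2$,}
\begin{equation}\label{kato}
\|\jp t^re^{tA}Pf\|_{L^2(\R^+,H^2_{-4})}\lesssim\|f\|_{H^2_r}.
\end{equation}
By Plancherel we must bound $R(\cdot)Pf$ in $H^r(\R,L^2_{-4})$. Near $0,\pm\lambda$ this is clear. Elsewhere, use as parameter $|k|$ on either side of a threshold, and $\zeta$ away from the thresholds. We claim that, as a function of the parameter,
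\begin{equation}\label{half}
\|I_\pm f(x)\|_{H^r}\lesssim\jp x^r\|f\|_{L^2_r},\qquad0\le r\le1 .
\end{equation}
Let $r=0$. If $\gamma|E|>1$, then $I_\pm f(x)$ is the Fourier transform of a translate of $f$ restricted to a half-line. The frequency is a bi-Lipschitz function of the parameter, so Plancherel applies. If $\gamma|E|<1$, use the boundedness of the Laplace transform on $L^2(\R^+)$. Differentiation gives $r=1$, and interpolation gives \eqref{half}.

As $\M^{-1}$ is bounded in $C^1$, \eqref{rep} gives the $H^r$ bound for $RPf$ in the parameter. To return to $\zeta$ near a threshold, note that for $0<k,l<1$
\[
\frac{kl}{|k^2-l^2|^{1+2r}}\lesssim\frac1{|k-l|^{1+2r}} .
\]
Thus $g\mapsto g(\sqrt{\cdot})$ is bounded on $H^r(0,1)$. The two sides can be glued, because the indicator function of a half-line is a multiplier of $H^r$ for $r<1/2$.

\emph{Step (iii): for $0\le r<1/2$ and $M\ge1$,}
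\begin{equation}\label{max}
\Big\|\jp t^r\sup_{|\theta|\le M}\|e^{tA}PT_\theta f\|_{H^2_{-4}}\Big\|_{L^2(\R^+)}\lesssim M^4\|f\|_{H^2_r}.
\end{equation}
Since $e^{\theta_1J}=\cos\theta_1+J\sin\theta_1$, only translations matter. Split $f=f_1+f_2$ smoothly, where $f_1$ has frequencies in $[-2,2]$ and $f_2$ has none in $[-1,1]$. For $f_1$, use the Sobolev inequality in $\theta_2\in[-M,M]$ and apply \eqref{kato} to $T_\theta f_1$ and $T_\theta f_1'$.

For $f_2$, each block of $G(\zeta)f_2$ is analytic near its own thresholds. So \eqref{half} gives \eqref{kato} with $e^{tA_\fr}f_2$ in place of $e^{tA}Pf$. Now
\[
e^{tA}PT_\theta f_2=PT_\theta e^{tA_\fr}f_2-\int_0^te^{(t-\tau)A}PJW\,T_\theta e^{\tau A_\fr}f_2\,d\tau .
\]
The norm of $T_\theta$ on $H^2_{\pm4}$ is $O(\jp\theta^4)$, and $\jp t^{r-3/2}$ is integrable. So \eqref{decay} yields \eqref{max}.

\emph{Step (iv): proof of \eqref{smooth}.} Apply \eqref{max} on dyadic time intervals. This bounds $e^{tA}PT_{\Theta(t)}f$ with weight $\jp t^{r-5\mu}$ by $\|f\|_{H^2_r}$. The choice $r=5\mu$ gives the first case of \eqref{smooth}. The choice $r=\frac12-\mu$ gives the weight $\jp t^{1/2-6\mu}$ for data in $H^2_{1/2}$. On the other hand, \eqref{decay} gives the weight $\jp t^{3/4}$ for data in $H^2_4$. Interpolation with parameter $24\mu$ proves the second case.
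\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

It suffices to treat the line. Indeed, for even data the uniqueness of the decomposition below forces $v=\theta_2=0$. Fix $p$ as in the theorem and $\om$ as in Proposition \ref{prop:spec}. We may assume $\ka\le(p-5)/2000$, and we set
\[
s:=\tfrac12-\ka,\qquad\La(t):=\delta^{-2}+t .
\]
Constants may depend on $p,\om,\ka$, but not on $\delta$ or on the time $T$ introduced below.

The map $F$ is $C^4$, and $F^{(4)}$ is H\"older continuous with exponent $p-5$. Integration by parts gives $\|\jp x^r|\eta'|^2\|_{L^2}\lesssim\|\eta\|_{L^\infty}\|\eta\|_{H^2_r}$, and hence
\begin{equation}\label{tame}
\|F(\eta)\|_{H^2_r}\lesssim\|\eta\|_{L^\infty}^{p-2}\|\eta\|_{H^2_r}\quad(0\le r\le1),\qquad
\|F(\eta)\|_{W^{2,1}}\lesssim\|\eta\|_{L^\infty}^{p-3}\|\eta\|_{H^2}^2 .
\end{equation}
By the usual contraction argument, \eqref{nlde} is locally well posed in $H^2_1$, and solutions continue while their $H^2$ norm is bounded. The energy and $Q_j(\Psi):=\frac12\jp{B_j\Psi,\Psi}$, $j=1,2$, are conserved.

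\subsection{Modulation}

The form $\jp{J\cdot,\cdot}$ is nondegenerate on the generalized kernel. By the Implicit Function Theorem, as long as $\Psi$ is close to the orbit of $\psi_{a_0}$, there are $C^1$ functions $\theta,a,z$ such that
\[
\Psi=T_\theta(\psi_a+u),\qquad u=\Xi_a+\eta,\qquad\Xi_a:=z\xi_a+\bar z\xi_a^*,\qquad\eta=P_a\eta .
\]
At $t=0$ we have $|\theta|+|a-a_0|+|z|+\|\eta\|_{H^2_1}\lesssim\delta$. Put
\[
h:=|z|^2+\|\eta\|_{H^2_{-4}},\qquad[f]:=\|\La^sf\|_{L^2(0,T)} .
\]
For a spinor-valued function $g$, the symbol $[g]$ means $[\|g\|_{H^2_{-4}}]$.

We assume that on $[0,T]$
\begin{equation}\label{boot}
|a-a_0|+\|\eta\|_{H^2}\le\delta^{1/2},\qquad|z|\le\La^{-s},\qquad\|\eta\|_{L^\infty}\le\La^{-1/2+2\ka},\qquad[h]\le1 .
\end{equation}
This holds for small $T$, and we shall improve each bound by a factor $1/2$. Note that
\[
\varrho:=|z|+\|\eta\|_{L^\infty}\le2\La^{-1/2+2\ka}\le\delta^{1/2}.
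\]
Let $a_*=a(T)$. In this section, $L,A,W,P,\lambda,\xi,\Xi,q,\Gamma$ without a subscript refer to $a_*$.

The equation for $u$ is
\begin{equation}\label{equ}
\dot u=A_au-(\dot\theta-a)\cdot JB(\psi_a+u)-\dot a\cdot\partial_a\psi_a-J\mathcal N,
\end{equation}
where $\mathcal N=F(\psi_a+u)-F(\psi_a)-W_au=O(|u|^2)$ pointwise. Differentiate the orthogonality conditions $\jp{u,B_j\psi_a}=\jp{u,J\partial_{a_j}\psi_a}=0$ and the identity $z=(u,L_a\xi_a)$. By \eqref{ker} the term $A_au$ drops out of the former, and we get
\begin{equation}\label{mod}
|\dot\theta-a|+|\dot a|+|\dot z+i\lambda_az|\lesssim|z|^2+\|\eta\|_{L^2_{-4}}^2\lesssim\min\{h,\varrho^2\}.
\end{equation}
In particular,
\begin{equation}\label{mono}
\big|\tfrac d{dt}z^2+2i\lambda z^2\big|+\big|\tfrac d{dt}|z|^2\big|\lesssim\delta^{1/2}h .
\end{equation}

\begin{lemma}[Equation of the radiation]\label{lem:eta}
Let $b:=\dot\theta-a_*$ and
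\[
Y(z):=-\tfrac12PJF''(\psi_{a_*})(\Xi,\Xi)=z^2Y_2+|z|^2Y_0+\bar z^2Y_2^*,\qquad Y_2=iP\Sigma q .
\]
Then
\begin{equation}\label{eqeta}
\dot\eta=A\eta-b\cdot JB\eta-JF(\eta)+Y(z)+\mathcal E,\qquad\|\mathcal E\|_{H^2_4}\lesssim\delta^\ka h .
\end{equation}
In particular,
\begin{equation}\label{eqfree}
\dot\eta=J(\D-\dot\theta\cdot B)\eta-JF(\eta)+\mathcal B,\qquad\|\mathcal B\|_{H^2_4}\lesssim h .
\end{equation}
\end{lemma}

\begin{proof}
Since $\eta=P_au$, equation \eqref{equ} gives
\[
\dot\eta=A_a\eta-(\dot\theta-a)\cdot JB\eta-P_aJ\mathcal N+\big(\dot a\cdot\partial_aP_a-(\dot\theta-a)\cdot(P_aJB-JBP_a)\big)u .
\]
The operators in the last term have Schwartz kernels, so this term is $O(\varrho h)$ in $H^2_4$. Also $A_a=A-(a-a_*)\cdot JB-J(W_a-W)$, and $(W_a-W)\eta=O(\delta^{1/2}h)$.

By Taylor's formula, with $\Phi=\psi_a+\Xi_a$,
\begin{align*}
\mathcal N-\tfrac12F''(\psi_a)(\Xi_a,\Xi_a)-F(\eta)
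={}&\int_0^1(1-r)\big(F''(\psi_a+r\Xi_a)-F''(\psi_a)\big)(\Xi_a,\Xi_a)\,dr\\
&+\int_0^1F''(\psi_a+r\Xi_a)(\Xi_a,\eta)\,dr\\
&+\int_0^1(1-r)\big(F''(\Phi+r\eta)-F''(r\eta)\big)(\eta,\eta)\,dr .
\end{align*}
In $H^2_4$ the first integral is $O(|z|^{p-3})$ and the second is $O(|z|h)$. After at most two derivatives, each term of the third one is at least quadratic in $\eta$ and carries a rapidly decaying factor, namely $|\Phi|^{p-5}$ or a derivative of $\Phi$. Hence it is $O(\|\eta\|_{H^2}h)$.

Finally, $(1-P_a)JF(\eta)=O(\varrho h)$, and replacing $a$ by $a_*$ in the quadratic term costs $O(\delta^{1/2}|z|^2)$. All these errors are $O(\delta^\ka h)$.
\end{proof}

\subsection{Estimates at large distance and control of the parameters}

\begin{lemma}\label{lem:far}
On $[0,T]$,
\begin{gather}
\|\eta\|_{H^2}\lesssim\delta+\delta^{2s}[h],\qquad\|\eta\|_{H^2_r}\lesssim\delta^{2s}\jp t^r\quad(0\le r\le1),\label{energy}\\
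\|\eta\|_{L^\infty}\lesssim\La^{-s}\sqrt{\log\La},\label{sup}\\
|a-a_*|+|b|\lesssim\La^{-1+4\ka}.\label{param}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{eqfree} and \eqref{tame},
\[
\tfrac d{dt}\|\eta\|_{H^2}^2\lesssim h^2+\varrho^{p-2}\|\eta\|_{H^2}^2,\qquad
\tfrac d{dt}\|\eta\|_{H^2_1}\lesssim\|\eta\|_{H^2}+h+\varrho^{p-2}\|\eta\|_{H^2_1}.
\]
We have $\int_0^T\varrho^{p-2}\lesssim1$ and $\int_0^Th^2\le\delta^{4s}[h]^2$. So Gronwall's lemma and interpolation give \eqref{energy}.

The linear part of \eqref{eqfree} generates the free Dirac group, up to translations and phases. We use the standard estimate
\begin{equation}\label{disp}
\|e^{-it\D}f\|_{L^\infty}\lesssim\jp t^{-1/2}\|f\|_{W^{2,1}}
\end{equation}
and the embedding $H^2_1\subset W^{2,1}$. They give
\[
\|\eta(t)\|_{L^\infty}\lesssim\delta\jp t^{-1/2}+\int_0^t\jp{t-\tau}^{-1/2}\big(h+\delta^{4s}\varrho^{p-3}\big)\,d\tau .
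\]
Since $(p-3)(\frac12-2\ka)>1$, the first and last terms are $O(\delta\jp t^{-1/2})=O(\La^{-1/2})$. By Cauchy--Schwarz, the term with $h$ is at most
\[
[h]\Big(\int_0^t\jp{t-\tau}^{-1}\La(\tau)^{-2s}\,d\tau\Big)^{1/2}\lesssim\La^{-s}\sqrt{\log\La}.
\]
This is \eqref{sup}.

By orthogonality,
\[
Q(\Psi_0)=Q(\psi_a)+Q(u)=Q(\psi_a)+Q(\eta)+O(\varrho^2).
\]
Without $\mathcal B$, equation \eqref{eqfree} conserves $Q$. Hence $\frac d{dt}Q(\eta)=\jp{B\eta,\mathcal B}=O(h^2)$. The Jacobian $\jp{B_j\psi_a,\partial_{a_l}\psi_a}$ of $a\mapsto Q(\psi_a)$ is invertible. Indeed, $\jp{J\cdot,\cdot}$ is nondegenerate on the generalized kernel and vanishes on $\spn\{JB_1\psi_a,JB_2\psi_a\}$. Therefore
\[
|a(t)-a(T)|\lesssim\varrho(t)^2+\varrho(T)^2+\int_t^Th^2\lesssim\La(t)^{-1+4\ka}.
\]
Together with \eqref{mod}, this proves \eqref{param}.
\end{proof}

\subsection{The radiation near the soliton}

By \eqref{decay}, the integral
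\[
\eta^\sharp(z):=\int_0^\infty e^{\sigma A}Y(e^{i\lambda\sigma}z)\,d\sigma=z^2\eta_2+|z|^2\eta_0+\bar z^2\eta_2^*
\]
converges in $H^2_{-4}$. Its coefficients satisfy $\eta_2=R(2\lambda)P\Sigma q$ and $A\eta_0=-Y_0$, with $\eta_0\in H^2$.

\begin{lemma}\label{lem:g}
The function $g:=\eta-\eta^\sharp(z)$ satisfies $[g]\lesssim\delta^{2\ka}+\delta^{\ka/2}[h]$.
\end{lemma}

\begin{proof}
The term $b\cdot JB\eta$ is not localized and contains a derivative. We remove it by a change of frame adapted to each final time $t$, in the spirit of \cite{Be}. Let $\Theta=\Theta(t,\tau):=-\int_\tau^tb$. By \eqref{param}, for small $\delta$,
\begin{equation}\label{drift}
|\Theta(t,\tau)|\le\delta^\ka\jp{t-\tau}^{5\ka}.
\end{equation}
The Duhamel formula for $\tau\mapsto T_\Theta\eta(\tau)$ gives
\[
P\eta(t)=\int_0^te^{(t-\tau)A}Y(z(\tau))\,d\tau+g_1+g_2+g_3,
\]
where
\begin{align*}
g_1&=e^{tA}PT_{\Theta(t,0)}\eta(0),\qquad g_2=-\int_0^te^{(t-\tau)A}PT_\Theta JF(\eta)\,d\tau,\\
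g_3&=\int_0^te^{(t-\tau)A}P\big(J(WT_\Theta-T_\Theta W)\eta+(T_\Theta-1)Y(z)+T_\Theta\mathcal E\big)\,d\tau .
\end{align*}

We apply \eqref{smooth} with $\mu=5\ka$, together with $\La(t)^s\le\La(\tau)^s+\jp{t-\tau}^{1/2}$. This gives $[g_1]\lesssim\delta^{1-2s}=\delta^{2\ka}$. By Minkowski's inequality, \eqref{tame} and \eqref{energy}, it also gives
\begin{align*}
[g_2]&\lesssim\int_0^T\Big(\La^s\|F(\eta)\|_{H^2_{500\ka}}+\|F(\eta)\|_{H^2_{1/2+500\ka}}\Big)d\tau\\
&\lesssim\delta^{2s}\int_0^\infty\La^{\frac12+500\ka-(p-2)(\frac12-2\ka)}\,d\tau\lesssim\delta^{2\ka}.
\end{align*}
The last exponent is less than $-1$ by the choice of $\ka$.

Since $W$ and the $Y_j$ are Schwartz functions, the source in $g_3$ has $H^2_4$ norm $\lesssim(|\Theta|+\delta^\ka)\jp\Theta^{12}h$. By \eqref{decay} and \eqref{drift},
\[
\|g_3(t)\|_{H^2_{-4}}\lesssim\delta^\ka\int_0^t\jp{t-\tau}^{-5/4}h(\tau)\,d\tau .
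\]
The kernel $\jp{t-\tau}^{-5/4}\La(t)^s\La(\tau)^{-s}$ defines a bounded operator on $L^2$, uniformly in $\delta$. On $t/2\le\tau\le t$ this is Young's inequality. On $\tau<t/2$ the kernel is $O(\jp t^{s-5/4}\jp\tau^{-s})$, which is square integrable. Hence $[g_3]\lesssim\delta^\ka[h]$. Moreover $[\eta-P\eta]=[(P_a-P)\eta]\lesssim\delta^{1/2}[h]$.

It remains to estimate
\[
\int_0^te^{\sigma A}\big(Y(z(t-\sigma))-Y(e^{i\lambda\sigma}z(t))\big)\,d\sigma-\int_t^\infty e^{\sigma A}Y(e^{i\lambda\sigma}z(t))\,d\sigma .
\]
The second integral contributes $[\jp t^{-1/2}\La^{-2s}]\lesssim\delta^{2\ka}$. By \eqref{mono}, the difference in the first one has $H^2_4$ norm
\[
\lesssim\min\Big\{h(t)+h(t-\sigma),\ \delta^{1/2}\int_{t-\sigma}^th\Big\}.
\]
Since $\La(t)\lesssim\jp\sigma\La(t-\sigma)$, Minkowski's inequality bounds its contribution by a constant times
\[
[h]\int_0^\infty\jp\sigma^{s-3/2}\min\{1,\delta^{1/2}\sigma\}\,d\sigma\lesssim\delta^{\ka/2}[h].\qedhere
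\]
\end{proof}

\subsection{Damping of the internal mode}

\begin{lemma}\label{lem:z}
One has $\ \sup_{[0,T]}\La^{2s}|z|^2+[|z|^2]^2\lesssim\delta^{4\ka}+[g]^2+\delta^\ka[h]^2$.
\end{lemma}

\begin{proof}
Consider the conserved action and the energy of the radiation,
\[
\mathcal A(f):=\tfrac12\jp{(\D-a_*\cdot B)f,f}-\tfrac1p\|f\|_{L^p}^p,\qquad
\mathcal R:=\tfrac12\jp{L\eta,\eta}-\tfrac1p\|\eta\|_{L^p}^p .
\]
We expand $\mathcal A(\Psi_0)=\mathcal A(\psi_a+u)$ around $\psi_a$. Since $\psi_{a_*}$ is a critical point, $\mathcal A(\psi_a)=\mathcal A(\psi_{a_*})+O(|a-a_*|^2)$. The linear term $\jp{(a-a_*)\cdot B\psi_a,u}$ vanishes. Since $\jp{L_a\Xi_a,\Xi_a}=2|z|^2$ and $\jp{L_a\Xi_a,\eta}=0$, the quadratic term is
\[
|z|^2+\tfrac12\jp{L\eta,\eta}+O(|a-a_*|\varrho^2).
\]
As $F''$ is locally Lipschitz, the remainder equals
\[
-\tfrac1p\|u\|_{L^p}^p+O\Big(\int|\psi_a||u|^3\Big)=-\tfrac1p\|\eta\|_{L^p}^p+O(\varrho^3).
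\]
Thus, by \eqref{param},
\begin{equation}\label{Z}
Z:=\mathcal A(\Psi_0)-\mathcal A(\psi_{a_*})-\mathcal R=|z|^2+O(\La^{-5/4}).
\end{equation}

Now $-\dot Z=\jp{L\eta-F(\eta),\dot\eta}$, and we insert \eqref{eqeta}. The term $J(L\eta-F(\eta))$ drops out. By phase and translation invariance, the term with $b$ contributes only $\jp{W\eta,b\cdot JB\eta}=O(|b|h^2)$. Hence
\[
-\dot Z=\jp{L\eta^\sharp(z),Y(z)}+O\big(|z|^2\|g\|_{H^2_{-4}}+\delta^\ka h^2\big).
\]
The first term is a homogeneous quartic polynomial in $z,\bar z$. Its coefficient of $|z|^4$ is $\jp{L\eta_0,Y_0}+2\re(L\eta_2,Y_2)$. The first summand vanishes because $Y_0=-JL\eta_0$. For the second one, $L\eta_2=\Sigma(2\lambda\eta_2+P\Sigma q)$ gives
\[
2\re(L\eta_2,Y_2)=4\lambda\im(\Sigma\eta_2,P\Sigma q)=4\lambda\im\big(R(2\lambda)P\Sigma q,q\big)=\Gamma .
\]
In the last equality we used that $R(2\lambda)(1-P)\Sigma$ is self-adjoint.

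By \eqref{mono}, each of the other monomials $z^4,z^2|z|^2,\bar z^2|z|^2,\bar z^4$ is a constant multiple of its own derivative, up to $O(\delta^{1/2}h^2)$. Adding a quartic polynomial to $Z$ therefore gives a function $\tilde Z=|z|^2+O(\La^{-5/4})$ such that
\[
\tfrac d{dt}\tilde Z+\tfrac\Gamma2|z|^4\lesssim\|g\|_{H^2_{-4}}^2+\delta^\ka h^2 .
\]
Multiply by $\La^{2s}$ and integrate. We have
\[
(\La^{2s})'\tilde Z\le\tfrac\Gamma4\La^{2s}|z|^4+C\La^{2s-2}.
\]
The quantities $\int_0^\infty\La^{2s-2}$, $\La(0)^{2s}|\tilde Z(0)|$ and $\La^{2s-5/4}$ are all $O(\delta^{4\ka})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $[h]\lesssim[|z|^2]+[g]$, Lemmas \ref{lem:g} and \ref{lem:z} give $[h]\lesssim\delta^{2\ka}+\delta^{\ka/2}[h]$. For small $\delta$ we conclude, using also Lemma \ref{lem:far}, that
\[
[h]+\La^s|z|\lesssim\delta^{2\ka},\qquad|z|+|a-a_0|+\|\eta\|_{H^2}\lesssim\delta,\qquad\|\eta\|_{L^\infty}\lesssim\delta^\ka\La^{-1/2+2\ka}.
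\]
This improves \eqref{boot}. By continuity, the solution exists for all $t\ge0$ and the estimates hold for every $T$. By \eqref{param}, $a(t)$ has a limit $a_+$, and $|a-a_+|+|\dot\theta-a_+|\lesssim\La^{-1+4\ka}$. This proves (i) and (ii).

For (iii), let $f(t)=e^{it\D}T_\theta\eta$, so that $\dot f=e^{it\D}T_\theta(\mathcal B-JF(\eta))$. The term with $F(\eta)$ is in $L^1(\R^+,L^2)$. For any interval $I\subset[t,2t]$ with $t\ge1$, estimate \eqref{disp} gives
\[
\Big\|\int_Ie^{i\tau\D}T_\theta\mathcal B\,d\tau\Big\|_{L^2}^2\lesssim\iint_{I^2}\frac{h(\tau)h(\tau')}{\jp{\tau-\tau'}^{1/2}}\,d\tau\,d\tau'\lesssim t^{1/2-2s}.
\]
Summing over dyadic intervals, $f(t)$ has a limit $\Psi_+$ in $L^2$. Since $f$ is bounded in $H^2$, the limit belongs to $H^2$ and is attained in $H^1$. As $z\to0$ and $a\to a_+$, (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:inst}}\label{sec:inst}

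In this section $a=(\om,0)$, $\om=1-\ep^2/2$ and $\psi=\psi_\om=(\phi,\chi)^T$. Since $\D$ is real, $\Psi(t)\mapsto\overline{\Psi(-t)}$ preserves both \eqref{nlde} and its linearization at $\psi$.

\subsection{Reduction to the symmetric state}

An $L^2$ solution $(\phi_e,\chi_e)$ of \eqref{ode} on a half-line has $\im(\bar\phi_e\chi_e)\equiv0$, so it is real up to a constant phase. It lies on the zero level of the first integral. Hence it is either $0$ or $e^{i\theta_e}\psi(\cdot+y_e)$. The function $\phi$ is positive and strictly decreasing in $|x|$, while $\chi$ is odd and vanishes only at $0$. So \eqref{kirch} forces equal phases and $y_e=\pm y$. If $y\ne0$, each sign occurs on exactly half of the edges.

Let $y\ne0$ and $N\ge4$. Copy each half of the solution $T_{(\om t,\,vt-y)}\psi_{(\om,v)}$ on $N/2$ edges. This gives a solution on $\G_N$ which starts arbitrarily close to the bound state when $v\ne0$ is small, and escapes to infinity. These bound states are thus unstable. For $N=2$ they belong to the orbit of $\psi$. It is left to consider $\psi$ itself.

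\subsection{Growth of the linear flow}

\begin{lemma}\label{lem:growth}
Let $p>2$ and let $\ep$ be small. On the line, one of the following holds:
\begin{itemize}
\item[(a)] $p\ge6$, and $A$ has an eigenvalue with positive real part and even eigenfunction;
\item[(b)] $p\le6$, the generalized kernel of $A$ is spanned by the vectors in \eqref{ker}, and $\|e^{tA}\|_{L^2\to L^2}\lesssim\jp t$ for $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p>6$, (a) follows from (G) and Lemma \ref{lem:limit}. Let $p\le6$. Let $P_0$ be the Riesz projection of $H$ that converges to the one of $H^0$ at $0$. If $p<6$, by (W) its range is spanned by the vectors in \eqref{ker}.

If $p=6$, the even part of the range has two more dimensions. From \eqref{soliton},
\[
\|\psi_\om\|_{L^2}^2=\sqrt{\tfrac38}\int_{-\pi/2}^{\pi/2}\big(1-\tfrac{1-\om}2\sin^2y\big)^{-1/2}dy ,
\]
so $\jp{\psi,\partial_\om\psi}<0$. Hence $\spn\{J\psi,\partial_\om\psi\}$ has an invariant symplectic complement in that even part. The real and imaginary parts of an element of $\ker A$ solve trace-free $2\times2$ systems, so $\ker A=\spn\{J\psi,\psi'\}$. On the complement, $A$ therefore has two opposite nonzero eigenvalues. Either (a) holds, or they are imaginary.

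We may thus assume $\|e^{tA}P_0\|\lesssim\jp t$. We claim that
\begin{equation}\label{kreiss}
\|R(\zeta)(1-P_0)\|_{L^2\to L^2}\le C_\ep/\im\zeta,\qquad0<\im\zeta\le1 .
\end{equation}
The nonreal spectrum consists of eigenvalues, so an a priori bound is enough. Let $(L-\zeta\Sigma)u=f$ and $P_0u=0$, and let $\|\cdot\|$ be the $L^2$ norm.

\emph{Step (i): $|\re\zeta|\ge1$.} We have $|I_\pm f|\lesssim(\im\zeta)^{-1/2}\|f\|$. So Lemma \ref{lem:limit}(i) and \eqref{rep} give $\|u\|_{L^2_{-4}}^2\le C_\ep\|f\|^2/\im\zeta$. Pairing the equation with $\Sigma u$ gives
\[
\im\zeta\,\|u\|^2\le\|f\|\|u\|+C_\ep\|u\|_{L^2_{-4}}^2,
\]
whence \eqref{kreiss}.

\emph{Step (ii): $|\re\zeta|\le1$.} We may assume $\|u\|=1$ and $\|f\|\le\ep^2$. Let $\pi_-$ be the negative spectral projection of $\D$. Applying it to the equation gives $\|\pi_-u\|_{H^1}\lesssim\|f\|+\|Wu\|\lesssim\ep^2$, uniformly in $\ep$. Hence
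\[
(Lu,u)=\big((|\D|-\om-W)u,u\big)+O(\ep^4).
\]
We show that $(Lu,u)\ge c\ep^2$ for small $\ep$. Otherwise, take a sequence $\ep\to0$ along which $\limsup\ep^{-2}(Lu,u)\le0$, and rescale. The symbol of $2\ep^{-2}(|\D|-\om)$ at frequency $y$ becomes $1+2\ep^{-2}(\jp{\ep y}-1)$. It is $\gtrsim\jp y$ and tends to $1+y^2$. So a subsequence converges, weakly in $L^2$ and strongly in $L^2_{\rm loc}$, to some $u^0\in H^1$. We have $\Pi_-u^0=0$, and $u^0$ is annihilated by the limit of $P_0$. By lower semicontinuity and (W),
\[
\liminf2\ep^{-2}(Lu,u)\ge(L^0u^0,u^0)+1-\|u^0\|^2>0,
\]
a contradiction. On the other hand, the real and imaginary parts of $(Lu,u)-\zeta(\Sigma u,u)=(f,u)$ give $(Lu,u)\le2\|f\|/\im\zeta$. This proves \eqref{kreiss}.

\emph{Step (iii): conclusion.} We argue as in \cite{EZ}, on $\ker P_0$. Since $\|e^{tA}\|\le e^{C\ep^2|t|}$, Plancherel gives $\int\|R(y+i)f\|^2dy\lesssim\|f\|^2$. For $t\ge1$, the resolvent identity and \eqref{kreiss} then give $\int\|R(y+i/t)f\|^2dy\lesssim t^2\|f\|^2$. The same holds for the adjoint. The Laplace transform of $te^{tA}$ is $-R^2$, so
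\[
t\,|(e^{tA}f,g)|\lesssim\int\big|\big(R(y+i/t)^2f,g\big)\big|\,dy\lesssim t^2\|f\|\|g\| .
\]
Negative times follow by reversibility.
\end{proof}

In case (a), consider even solutions on the line. They give solutions on every $\G_N$. Compose the time-one map with the phase rotation that restores the condition $\jp{\Psi-\psi,J\psi}=0$. This is a $C^2$ map near $\psi$ on a hyperplane of even $H^1$ spinors. Its differential at the fixed point $\psi$ is induced by $e^A$ modulo $J\psi$, and so has spectral radius larger than one. A fixed point with this property is unstable \cite[Theorem 5.1.5]{He}. On the hyperplane, the distance from $\psi$ is locally comparable with the distance from its orbit. Hence $\psi$ is orbitally unstable.

From now on we assume (b) and $N\ge3$.

\subsection{An approximate solution}

The mechanism is the cubic degeneracy found in \cite{KP} for the NLSE. As no coercive energy is available, we use an expansion in powers of $1/t$ and $\log t$. This device is classical for degenerate equilibria of ordinary differential equations \cite{KF}.

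We work in the invariant class of spinors that coincide on the edges $2,\dots,N$. Let $\mathbf 1=(1,\dots,1)$ and $\mathbf d=(N-1,-1,\dots,-1)$. Such a spinor has the form $\mathbf 1\otimes f+\mathbf d\otimes g$. Conditions \eqref{kirch} say that the even extension of $f$ and the odd extension of $g$ belong to $H^1(\R)$. Thus the linearized operator, still denoted by $A$, is equivalent to the one on the line, and (b) applies to it. Put
\[
X=\mathbf d\otimes\psi',\qquad\tilde X=-\mathbf d\otimes\partial_v\psi_a|_{v=0},\qquad\K=\spn\{J\psi,X\},\qquad\tilde\K=\spn\{\partial_\om\psi,\tilde X\}.
\]
Then $A\K=0$, $A$ maps $\tilde\K$ onto $\K$, and $A\tilde X=X$. Moreover, $A$ is invertible on the symplectic complement $\K_c$ of $\K\oplus\tilde\K$.

On a half-line $L\psi'=0$ and $L\psi''=F''(\psi)(\psi',\psi')$. Integrating by parts and using \eqref{ode},
\[
\int_0^\infty F''(\psi)(\psi',\psi')\cdot\psi'\,dx=\chi'(0)\phi''(0)=-(1+\om+V_\om(0))\chi'(0)^2\ne0 .
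\]
Since $\sum_e\mathbf d_e^3=N(N-1)(N-2)\ne0$, we get $\jp{F''(\psi)(X,X),X}\ne0$. Also $\jp{JF''(\psi)(X,X),\psi}=0$, because $\psi$ and $X$ are real. Therefore
\begin{equation}\label{cubic}
\text{the $\tilde\K$-component of }JF''(\psi)(X,X)\text{ is }c_0\tilde X,\qquad c_0\ne0 .
\end{equation}
Set $c_1=-12/c_0$.

Let $\mathcal Y$ be the class of spinors that are smooth on each edge and whose derivatives of each order, including zero, are bounded by a polynomial times $|\psi|$. It contains $\K$ and $\tilde\K$, and it is stable under the multilinear maps $F^{(l)}(\psi)$. It is also stable under $A^{-1}$ on $\K_c$. To see this, iterate $w=(\D-\om)^{-1}(Lw+Ww)$. The free kernel is $O(e^{-\sqrt{1-\om^2}|x-y|})$, which is the exact decay rate of $|\psi|$, and $W$ decays exponentially.

The function $e^{-i\om t}(\psi+u)$ solves \eqref{nlde} if and only if
\[
\mathcal F(u):=\dot u-Au+J\big(F(\psi+u)-F(\psi)-Wu\big)=0 .
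\]

\begin{lemma}\label{lem:app}
For every $m$ there is a finite sum
\[
u_m=c_1t^{-2}X+\sum_{j\ge3,\ l\ge0}t^{-j}(\log t)^lf_{jl},\qquad f_{jl}\in\mathcal Y\cap\dom(\D),
\]
such that $\|\mathcal F(u_m)\|_{L^2}+\|\partial_t\mathcal F(u_m)\|_{L^2}\le t^{-m-2}$ for large $t$.
\end{lemma}

\begin{proof}
We first replace $F$ by its Taylor series at $\psi$. A term is \emph{of order $j$} if it equals $t^{-j}$ times a polynomial in $\log t$ with coefficients in $\mathcal Y$. Let $\mathcal V_j$ be the space of series that consist of a $\K$-valued term of order $j+1$ and of terms of order at least $j+2$.

Start from $c_1t^{-2}X-2c_1t^{-3}\tilde X+t^{-4}w$, with $w\in\K_c$. The residual has no term of order $3$. Its term of order $4$ is
\[
t^{-4}\big(6c_1\tilde X+\tfrac12c_1^2JF''(\psi)(X,X)-Aw\big).
\]
By \eqref{cubic}, we can choose $w$ so that this term is $\K$-valued. The residual is then in $\mathcal V_3$.

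Suppose that the residual is in $\mathcal V_j$, with $j\ge3$. Modulo $\mathcal V_{j+1}$ it equals $\rho_1+\rho_2+\rho_3$. These terms take values in $\K,\tilde\K,\K_c$ and have orders $j+1,j+2,j+2$. Add to $u$ terms $y,\tilde y,w$ with values in the same three spaces and orders $j,j+1,j+2$. Let $\mathcal C=c_1JF''(\psi)(X,\cdot)$. The new residual is in $\mathcal V_{j+1}$ provided that
\[
\dot y-A\tilde y=-\rho_1,\qquad\dot{\tilde y}+t^{-2}(\mathcal Cy)_{\tilde\K}=-\rho_2,\qquad Aw=\rho_3+t^{-2}(\mathcal Cy)_{\K_c}.
\]
For the unknowns $t^jy$, $t^{j+1}\tilde y$ and the variable $\log t$, the first two equations form a linear system with constant coefficients and a polynomial source. Such a system has a polynomial solution. The third equation then determines $w$.

We stop when the formal residual has order at least $m+3$. For some $M$ we have $|u_m|+t|\dot u_m|\lesssim t^{-2}\jp x^M|\psi|$. Where $\jp x^M\le t$, the correction is $O(|\psi|/t)$, and Taylor's formula applies to any order. Where $\jp x^M>t$, all terms are $O(t^{-\infty})$ in $L^2$, by the exponential decay of $\psi$. This proves the estimate.
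\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
It remains to pass from $u_m$ to exact solutions. We choose $m$ large, then $t_0$ large, and finally any $T>t_0$. Let $\Phi=\psi+u_m$, and let $\Psi=e^{-i\om t}(\Phi+w)$ be the solution with $w(T)=0$. For $t\le T$ the functions $w$ and $\dot w$ are mild $L^2$ solutions of
\begin{align*}
(\partial_t-A)w&=-J\big(F(\Phi+w)-F(\Phi)-Ww\big)-\mathcal F(u_m),\\
(\partial_t-A)\dot w&=-J\big(F'(\Phi+w)-W\big)\dot w-J\big(F'(\Phi+w)-F'(\Phi)\big)\dot\Phi-\partial_t\mathcal F(u_m),
\end{align*}
with $\|\dot w(T)\|_{L^2}\le T^{-m-2}$.

Assume that $\|w\|_{L^\infty}\le1$ and $\|w\|_{L^2}+\|\dot w\|_{L^2}\le\tau^{-m}$ at all times $\tau\in[t,T]$, where $t\ge t_0$. The first equation then gives $\|w\|_{H^1}\lesssim\tau^{-m}$. The map $F'$ is locally H\"older continuous with exponent $\min\{1,p-2\}$, and $|X|\lesssim|\psi|$. Using the two regions of the previous proof, we find for $m$ and $t_0$ large
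\[
\|F'(\Phi+rw)-W\|_{L^\infty}\le C\tau^{-2},\qquad0\le r\le1 .
\]
Here $C$ does not depend on $m$, because the leading term of $u_m$ does not. Moreover,
\[
|F'(\Phi+w)-F'(\Phi)|\lesssim|w|(1+|\Phi|^{p-3}).
\]
So the term containing $\dot\Phi$ is bounded in $L^2$ by $C_m\tau^{-3}\|w\|_{L^2}+O(\tau^{-\infty})$. Both right-hand sides are therefore at most $C\tau^{-m-2}$. By Lemma \ref{lem:growth}(b),
\begin{align*}
\|w(t)\|_{L^2}+\|\dot w(t)\|_{L^2}&\le CT^{-m-1}+C\int_t^T(1+\tau-t)\tau^{-m-2}\,d\tau\\
&\le C\big(t_0^{-1}+m^{-2}\big)t^{-m}\le\tfrac12t^{-m}.
\end{align*}
By continuity, the solution exists on $[t_0,T]$ and satisfies $\|w\|_{H^1}\lesssim t^{-m}$ there.

At time $t_0$, the second component of $\Psi$ on the first edge has, at the vertex, modulus at least $\frac12|c_1\chi'(0)|t_0^{-2}$. This quantity vanishes on the orbit of $\psi$. Hence the $H^1$ distance of $\Psi(t_0)$ from the orbit has a positive lower bound independent of $T$. On the other hand, $\Phi(T)\to\psi$ in every $H^k_\sigma$ as $T\to\infty$. The solutions $e^{-i\om T}\,\overline{\Psi(T-t)}$ thus prove that $\psi$ is orbitally unstable.
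\end{proof}

\appendix

\section{The linearized NLSE}

We prove Proposition \ref{prop:nls}. Here $1<n<2$, and we write $\tau=\tanh(nx)$ and $\rho=1-\tau^2$. For $f=u_++u_-$ and $g=u_+-u_-$, the equation $H^0u=\nu u$ reads $L_+f=\nu g$, $L_-g=\nu f$, where
\[
L_+=-\partial_x^2+1-(2n+1)(n+1)\rho,\qquad L_-=-\partial_x^2+1-(n+1)\rho .
\]
We use the factorization of Chang, Gustafson, Nakanishi and Tsai \cite{CGNT}. Let $S=\partial_x+\tau$, let $S^\dagger=-\partial_x+\tau$, and set
\[
M_+=-\partial_x^2+1+(n-1)\rho,\qquad M_-=-\partial_x^2+1-(n-1)(2n-1)\rho .
\]
Direct computation gives $S^\dagger S=L_-$, $SS^\dagger=M_+$ and $SL_+S^\dagger=S^\dagger M_-S$. Hence
\begin{equation}\label{mirror}
S^2L_+L_-=M_+M_-S^2 .
\end{equation}
The kernel of $S^2$ is $\spn\{U,xU\}$, and $L_+L_-$ vanishes on it. So, for $\nu\ne0$, the map $u\mapsto w=S^2g$ is injective on solutions, and
\begin{equation}\label{M}
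M_+M_-w=\nu^2w .
\end{equation}
Conversely, since $S^\dagger$ is injective on $L^2$, the adjoint of \eqref{mirror} shows that a nonzero eigenvalue $\nu^2$ of \eqref{M} gives eigenvalues $\pm\nu$ of $H^0$.

\begin{proof}[Proof of Proposition \ref{prop:nls}]
\emph{Step (i): existence and location of an eigenvalue.} We have $M_+>1$. The ground state of $M_-$ is $\sech^{1-1/n}(nx)$, with eigenvalue $1-(n-1)^2>0$. So an $L^2$ solution of \eqref{M} satisfies
\[
\nu^2=\frac{(M_-w,w)}{(M_+^{-1}w,w)}>1-(n-1)^2=1-\frac{(p-4)^2}4 .
\]
In particular all eigenvalues are real. Next, $M_+^{-1}\ge2-M_+$, so that
\[
M_--M_+^{-1}\le-2\partial_x^2-2(n-1)^2\rho .
\]
The right-hand side has negative spectrum. Thus $M_-^{-1/2}M_+^{-1}M_-^{-1/2}$ has norm larger than one. Its essential spectrum is $[0,1]$, so \eqref{M} has an eigenvalue $\nu_1^2<1$. Let $w_1$ be a real eigenfunction.

\emph{Step (ii): uniqueness, and the thresholds.} If $\pm1$ is not regular, the condition $\ell W^0u=0$ makes $u$ a nonzero bounded solution of $H^0u=\pm u$. It tends exponentially to constants at $\pm\infty$, and its derivatives decay.

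Suppose then that $w_2$ is a real bounded solution of \eqref{M}, independent of $w_1$, with $0<\nu_2^2\le1$. Put $\tilde w_j=\nu_j^{-2}M_-w_j$, so that $M_+\tilde w_j=w_j$. We may assume $\int\tilde w_1w_2=\int w_1\tilde w_2=0$; this is automatic if $\nu_1^2\ne\nu_2^2$. Choose $w=\sum c_jw_j\ne0$ with $w(0)=0$, and let $\tilde w=\sum c_j\tilde w_j$. Then
\[
\int(M_-w-\tilde w)w=\sum_{\nu_j^2<1}c_j^2(\nu_j^2-1)\int\tilde w_jw_j\le0 .
\]
On the other hand,
\[
\int(w-\tilde w)w=\int(w-\tilde w)^2+\int\tilde w(M_+-1)\tilde w\ge0 .
\]
Hence $\int|w'|^2\le(n-1)(2n-1)\int\rho w^2$. However, $-\tau''=2n^2\rho\tau$, and $\tau$ vanishes only at $0$. Since $w(0)=0$, this gives
\[
\int|w'|^2-2n^2\int\rho w^2=\int\tau^2|(w/\tau)'|^2\ge0 .
\]
As $(n-1)(2n-1)<2n^2$, we have a contradiction.

So $\pm1$ are regular, and $\lambda^0=|\nu_1|$ is the only eigenvalue in $(0,1)$, with a one-dimensional eigenspace. Moreover, $(\Sigma\xi^0,\xi^0)$ is a positive multiple of $(L_-g,g)>0$. This excludes a Jordan block and gives $(L^0\xi^0,\xi^0)>0$.

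\emph{Step (iii): the continuous spectrum.} Let $\nu>1$; the case $\nu<-1$ is symmetric. For exponentially decaying $f=(f_+,f_-)$,
\begin{equation}\label{flux}
\im(G^0(\nu)f,f)=c_\nu\sum_\pm\big|\widehat{f_+}(\pm\sqrt{\nu-1})\big|^2,\qquad c_\nu>0 .
\end{equation}
If this vanishes, then $G^0(\nu)f$ decays exponentially. If $u=G^0W^0u$, we take $f=W^0u$ and conclude that $u$ decays.

We exclude such solutions by the method used in \cite{KS}. In the variable $\tau$, the pair $(w,\tilde w)=(w,M_-w/\nu)$ solves
\[
n^2(\rho\partial_\tau)^2w=\big(1-(n-1)(2n-1)\rho\big)w-\nu\tilde w,\qquad
n^2(\rho\partial_\tau)^2\tilde w=\big(1+(n-1)\rho\big)\tilde w-\nu w .
\]
The only singular points are $\pm1$ and $\infty$, and they are regular singular. At $\pm1$ the exponents are $\pm\mu$ and $\pm i\sqrt{\nu-1}/2n$, where $\mu=\sqrt{\nu+1}/2n$. A decaying solution belongs to the exponent $\mu$ at both points. Thus $\rho^{-\mu}(w,\tilde w)$ is holomorphic near $[-1,1]$, hence entire. By regularity at infinity it is a polynomial.

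If its degree is $d\ge0$, the leading order at infinity gives, for $\sigma=d+2\mu$,
\[
n\sigma(n\sigma+n)\in\{(n-1)(2n-1),\,1-n\}.
\]
This is impossible, since $n\sigma>1>n-1>0$. So $\nu$ is regular.

\emph{Step (iv): the Fermi coefficient.} By Step (i), $2\lambda^0>1$ on an open interval $\mathcal I\supset(4,4+\sqrt3]$. Let $u=(H^0-2\lambda^0-i0)^{-1}\Sigma q^0$ and $f=q^0+W^0u$, so that $u=G^0f$. By \eqref{flux},
\[
\Gamma^0=4\lambda^0\im(G^0f,f)\ge0 .
\]
If $\Gamma^0=0$, then $u$ decays exponentially. Integration by parts then gives
\begin{equation}\label{degenerate}
(q^0,g)=0\qquad\text{for every bounded solution $g$ of }H^0g=2\lambda^0g .
\end{equation}
Cuccagna and Maeda \cite{CM} proved that, for $0<|p-4|\ll1$, there is a bounded solution $g$ of this equation with $(q^0,g)\ne0$. This is the non-vanishing of their Fermi golden rule constant $\gamma$; their exponent is our $p-1$. So \eqref{degenerate} fails, and $\Gamma^0>0$, for $p>4$ close to $4$.

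Finally, $\Gamma^0$ is real analytic on $\mathcal I$. Indeed, $e^{|x|}W^0$ and $e^{|x|}U^{p-3}$ are analytic in $p$ with values in $L^\infty$. Hence the simple eigenvalue $\lambda^0$ and a real normalized eigenfunction $\xi^0\in H^2$ are analytic, and so is $q^0\in e^{-|x|/2}L^2$. The operator $G^0(\nu):e^{-|x|/2}L^2\to e^{|x|/2}L^2$ continues analytically across $(1,\infty)$, and $1-G^0W^0$ is invertible there by Step (iii).

The zeros of $\Gamma^0$ are therefore isolated in $\mathcal I$ and do not accumulate at $4$. Only finitely many of them lie in $(4,4+\sqrt3]$.
\end{proof}

\end{document}
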